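# Finite germ extensions without Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belk, Hyde and Matucci gave a criterion for a finite germ extension of a group of homeomorphisms to have type $F_\infty$. We give a short proof. It applies Brown's elementary criterion to a product of contractible complexes, so it needs no filtration, Morse function or connectivity estimate. The proof also weakens the hypotheses and gives finiteness properties for stabilizers of finite sets.

## 1. Introduction

Let $X$ be a Hausdorff space and let $B\le G\le \operatorname{Homeo}(X)$. An element $g\in G$ is *regular* at $p\in X$ if it agrees with some element of $B$ near $p$. Otherwise it is *singular* at $p$. Write $\operatorname{sing}(g)$ for its set of singular points, and put $\operatorname{sing}(G)=\bigcup_{g\in G}\operatorname{sing}(g)$. Following [BHM], we call $G$ a *finite germ extension* of $B$ if:

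- **(E1)** $\operatorname{sing}(g)$ is finite for every $g\in G$.
- **(E2)** Every $g\in G$ without singular points lies in $B$.
- **(E3)** For all $g\in G$ and $p\in X$, some $h\in G$ with $\operatorname{sing}(h)\subseteq\{p\}$ agrees with $g$ near $p$.

We call $h$ a *localization* of $g$ at $p$. Its existence is automatic when $g$ is regular at $p$.

We write $\Gamma_z$ for the stabilizer of $z$ in a group $\Gamma$. Stabilizers of sets and cells are setwise. The group of germs at $p$ of elements of $G_p$ is denoted $(G)_p$. It contains $(B)_p$.

A group has *type $F_n$* if it has a classifying space with finite $n$-skeleton, and *type $F_\infty$* if this holds for all $n$. The main finiteness theorem of [BHM] is the following.

**Theorem A** ([BHM, Theorem 1.1]). *Let $G$ be a finite germ extension of $B$. Suppose that:*

1. *$B$ has type $F_\infty$, as does $B_M$ for every finite $M\subseteq\operatorname{sing}(G)$;*
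2. *$B$ has finitely many orbits on $\operatorname{sing}(G)^n$ for every $n$;*
3. *either $(B)_p$ has finite index in $(G)_p$ for every $p\in\operatorname{sing}(G)$, or $(B)_p$ is normal in $(G)_p$ with quotient of type $F_\infty$ for every $p\in\operatorname{sing}(G)$.*

*Then $G$ has type $F_\infty$.*

Belk, Hyde and Matucci use it to embed all countable abelian groups in a simple group of type $F_\infty$, and to prove that Röver–Nekrashevych groups of bounded automata groups have type $F_\infty$. They also prove a version for type $F_n$ [BHM, Corollary 2.10], which requires $B_M$ to have type $F_n$ whenever $|M|\le n$. I know of no proof of these results other than theirs.

### What is new

An action of $\Gamma$ on a set $S$ has *type $[A_n]$* if $\Gamma$ has finitely many orbits on $S^n$ and $\Gamma_M$ has type $F_{n-|M|}$ for every $M\subseteq S$ with $|M|\le n$. This is the terminology of [FWZ]. The case $M=\varnothing$ says that $\Gamma$ has type $F_n$. The orbit condition is equivalent to having finitely many orbits of subsets of size at most $n$.

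**Theorem B.** *Let $n\ge1$, let $G$ be a finite germ extension of $B$, and let $S\subseteq X$ be a $G$-invariant set containing $\operatorname{sing}(G)$. Suppose that for each $p\in S$, the subgroup $(B)_p\le (G)_p$ has finite index or is normal with quotient of type $F_n$. If the action of $B$ on $S$ has type $[A_n]$, then so does the action of $G$ on $S$. In particular, $G$ has type $F_n$.*

The set $\operatorname{sing}(G)$ is itself $G$-invariant. Indeed, if $g=(gf^{-1})f$ is singular at $p$, then $gf^{-1}$ or $f^{-1}$ is singular at $fp$. Taking $S=\operatorname{sing}(G)$ therefore gives the $F_n$ version in [BHM], and letting $n$ vary gives Theorem A.

Theorem B is stronger in three ways:

- The group $B_M$ need only have type $F_{n-|M|}$.
- The alternative in (3) may depend on $p$.
- The conclusion about $G$ is the same as the hypothesis about $B$, so the theorem can be iterated along a tower of extensions.

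### Comparison with the original proof

The proof in [BHM] uses a product of trees on which the action is generally not cocompact in any dimension. It defines a Morse function and computes descending links. It then uses Milnor's theorem on joins and Bestvina–Brady theory to show that the sublevel sets are highly connected. The cell stabilizers are virtually new groups $\operatorname{SingFix}_G(M,M')$, whose finiteness properties require two further propositions, one for each case of (3).

All of these steps disappear here. Our complex has only one orbit of vertices, its $n$-skeleton is already cocompact, and its cell stabilizers are commensurable with conjugates of the given groups $B_M$. One counting argument proves the last two facts together. We apply it twice, to the two halves of a chain $B\le H\le G$.

The complex is modelled on the one that Kropholler and Martino [KM], building on work of Davis, use for wreath products. See [BCK] for the earlier homological results. Our observation is that this construction needs only a transitive action on the vertices, and no semidirect product decomposition.

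The whole proof is in Section 2. Section 3 is a supplement, giving short proofs of the two theorems of [BHM] on normal subgroups. No result of [BHM] is assumed anywhere.

### Tools

A *$\Gamma$-complex* is a CW complex on which $\Gamma$ acts by homeomorphisms permuting the cells. Besides basic facts about CW complexes, we use the invariance of type $F_n$ under passage to finite-index subgroups and overgroups [Ge, §7.2], and the following result.

**Brown's elementary criterion** ([Br, Propositions 1.1 and 3.1]). *Let $K$ be a contractible $\Gamma$-complex. Suppose that for each $k\le n$ there are finitely many orbits of $k$-cells, and that the stabilizer of each $k$-cell has type $F_{n-k}$. Then $\Gamma$ has type $F_n$.*

Brown's two propositions give type $FP_n$ and, for $n\ge2$, finite presentability. Together these amount to type $F_n$.

## 2. Proof of Theorem B

In §2.1 and §2.2, $G$ is any finite germ extension of $B$, and $S\supseteq\operatorname{sing}(G)$ is any $G$-invariant subset of $X$.

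### 2.1. The coset space $G/B$ is a restricted product

This subsection recalls the "portraits" of [BHM, §2.1]. Essentially the same action appears in [JNS, §3].

For $p\in X$, call $g,h\in G$ equivalent at $p$ if $g$ agrees with $bh$ near $p$ for some $b\in B$. In other words, $gh^{-1}$ is regular at $hp$. Let $[g]_p$ be the class of $g$, let $Y_p$ be the set of classes, and put $o_p=[1]_p$.

The group $G$ acts on $\bigsqcup_p Y_p$ by $f\cdot[g]_p=[gf^{-1}]_{fp}$, and

$$f\cdot o_p=o_{fp}\iff f\text{ is regular at }p. \tag{1}$$

Let $P$ be the set of families $y\in\prod_{p\in S}Y_p$ whose *support* $\{p: y_p\ne o_p\}$ is finite. By (1) and (E1), $G$ acts on $P$ by $(fy)_{fp}=f\cdot y_p$. Put $o=(o_p)_{p\in S}$.

**Lemma 1.** *The action of $G$ on $P$ is transitive, and $G_o=B$.*

*Proof.* The second claim follows from (1) and (E2). For the first, suppose $y\in P$ has a coordinate $y_p=[g]_p\neq o_p$. Let $h$ be a localization of $g$ at $p$. Then $h\cdot y_p=o_{hp}$, and $h\cdot o_q=o_{hq}$ for all $q\ne p$. So $hy$ has smaller support than $y$. Repeating this step, we reach $o$. ∎

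### 2.2. A product of contractible complexes

By the *vertices of a cell* we mean the vertices of the smallest subcomplex containing it. They form a finite nonempty set.

An *$n$-model* for a $\Gamma$-set $Y$ is a contractible $\Gamma$-complex whose $\Gamma$-set of vertices is $Y$, and in which each $y\in Y$ is a vertex of only finitely many cells of dimension at most $n$. We need two examples.

- **(M1)** If $Y$ is finite and nonempty, the full simplex on $Y$ is an $n$-model.
- **(M2)** Suppose $\Gamma$ acts on $Y$ through a simply transitive action of a group $Q$ of type $F_n$. Then the universal cover of a $K(Q,1)$ with one vertex and finite $n$-skeleton is an $n$-model. The finiteness condition holds because $Q$ acts freely on the vertices and has finitely many orbits of cells of dimension at most $n$.

**Proposition 2.** *Suppose the $G_p$-set $Y_p$ has an $n$-model for every $p\in S$. If the action of $B$ on $S$ has type $[A_n]$, then so does the action of $G$.*

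*Proof.* **The complex.** Choose an $n$-model $E_p$ for one point $p$ in each $G$-orbit in $S$. The components of the induced complexes $G\times_{G_p}E_p$ give $n$-models $E_q$ for all $q\in S$. The action of $G$ on $\bigsqcup_{q\in S} Y_q$ thus extends to $\bigsqcup_{q\in S} E_q$. Put

$$K=\Bigl\{x\in\prod_{p\in S}E_p \;:\; x_p=o_p\text{ for all but finitely many }p\Bigr\}.$$

With the weak topology, $K$ is a CW complex. Its cells are the products of cells $c=\prod_p c_p$ with $c_p=o_p$ for all but finitely many $p$. The vertices of $c$ are the families $y$ with each $y_p$ a vertex of $c_p$. The rule $(fx)_{fp}=f\cdot x_p$ makes $K$ a $G$-complex with vertex set $P$.

A map from a sphere to $K$ lands in a product of finitely many finite subcomplexes $L_p\subseteq E_p$, with the remaining coordinates equal to $o_p$. Each $L_p$ contracts inside a larger finite subcomplex of $E_p$, so the map is null-homotopic. Hence $K$ is contractible.

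**The count.** Fix $m,k\ge0$ with $m+k\le n$. Let $\Omega$ be the $G$-set of pairs $\omega=(T,c)$, where $T$ is an $m$-element subset of $S$ and $c$ is a $k$-cell of $K$. Let $\Omega_0$ be the $B$-invariant subset of pairs for which $o$ is a vertex of $c$. Consider the $B$-equivariant map

$$M\colon\Omega_0\to\{\text{subsets of $S$ of size at most }m+k\},\qquad M(T,c)=T\cup\{p:\dim c_p>0\}.$$

This map has finite fibres. Indeed, suppose $M(\omega)$ is given. Then $T$ is one of its subsets. For $p\notin M(\omega)$ we have $c_p=o_p$. For $p\in M(\omega)$, the cell $c_p$ is one of the finitely many cells of dimension at most $n$ that have $o_p$ as a vertex.

The group $B$ has finitely many orbits on the target of $M$, and therefore on $\Omega_0$. By Lemma 1, every $G$-orbit in $\Omega$ meets $\Omega_0$. So *$G$ has finitely many orbits on $\Omega$.*

For $\omega=(T,c)\in\Omega_0$, both inclusions

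$$G_\omega\;\ge\; B_\omega\;\le\; B_{M(\omega)}$$

have finite index. For the first, $G_\omega$ permutes the finitely many vertices of $c$, and $B_\omega$ is the stabilizer of the vertex $o$. For the second, $B_{M(\omega)}$ permutes the finite fibre of $M$ containing $\omega$. Since $|M(\omega)|\le m+k$, the group $B_{M(\omega)}$ has type $F_{n-m-k}$. So *the stabilizer in $G$ of every element of $\Omega$ has type $F_{n-m-k}$.*

**Conclusion.** Fix $T\subseteq S$ of size $m\le n$. The two italicized statements show that, for each $k\le n-m$, the group $G_T$ has finitely many orbits of $k$-cells in $K$, with stabilizers of type $F_{n-m-k}$. By Brown's criterion, $G_T$ has type $F_{n-m}$. Finally, $G$ has finitely many orbits on $S^n$ because $B$ does. ∎

### 2.3. Two applications of the proposition

Assume now the hypotheses of Theorem B. Consider the subgroup

$$H=\{g\in G: gx\in Bx\text{ for all }x\in X\},$$

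which appears for a different purpose in [BHM, Remark 3.2]. It contains $B$. An element that is regular at $x$ maps $x$ into $Bx$. Hence, for $g\in G$:

$$\text{if } gp\in Bp,\text{ then every localization of $g$ at $p$ lies in }H. \tag{2}$$

**Step 1: from $B$ to $H$.** The group $H$ is a finite germ extension of $B$: it inherits (E1) and (E2), and (2) gives (E3). Form the sets $Y_p$ for the pair $B\le H$.

By the definition of $H$, every class in $Y_p$ has a representative fixing $p$. Two such representatives are equivalent exactly when their germs lie in the same right coset of $(B)_p$. Also $(H)_p=(G)_p$, by (2). Therefore

$$Y_p=(B)_p\backslash (G)_p,$$

where $f\in H_p$ acts as right multiplication by the germ of $f^{-1}$. By hypothesis, (M1) or (M2) applies at each $p\in S$. Proposition 2 shows that the action of $H$ on $S$ has type $[A_n]$.

**Step 2: from $H$ to $G$.** By (2), an element $g\in G$ agrees near $p$ with an element of $H$ exactly when $gp\in Bp$. This gives (E2) for the pair $H\le G$. Conditions (E1) and (E3) persist, because enlarging the base group can only shrink singular sets. So $G$ is a finite germ extension of $H$, with all singular points in $S$. Form the sets $Y_p$ for this pair.

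Let $p\in S$ and $g,h\in G$. If $gp$ and $hp$ lie in the same $B$-orbit, then $gh^{-1}$ agrees with an element of $H$ near $hp$, so $[g]_p=[h]_p$. Since $B$ has finitely many orbits on $S$, the set $Y_p$ is finite. By (M1), Step 1 and Proposition 2, the action of $G$ on $S$ has type $[A_n]$.

This proves Theorem B, and hence Theorem A. ∎

## 3. Supplement: normal subgroups

Lemma 1 also shortens the proofs of the other two general theorems of [BHM]. The homomorphism $\sigma$ and the classical commutator trick used below both appear there. The shortcuts are formula (3) and the conjugation argument at the end.

**Theorem C** ([BHM, Theorems 1.3 and 1.4]). *Let $G$ be a finite germ extension of $B$. Suppose that $B$ has no global fixed point and has the same orbits in $X$ as $G$. Let $R$ be a set of orbit representatives, and put $A_p=(G)_p/\bigl((G)_p'(B)_p\bigr)$.*

*(a) There is an exact sequence $B/B'\to G/G'\to\bigoplus_{p\in R}A_p\to0$.*

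*(b) Suppose also that $B$ is simple and that every nonempty open set supports a nontrivial element of $B$. Then every nontrivial subgroup of $G$ normalized by $G'$ contains $G'$. In particular, $G'$ is simple and every proper quotient of $G$ is abelian.*

*Proof.* (a) Let $N$ be the normal closure of $B$ in $G$, and write $\bar g$ for the image of $g$ in $G/N$. It suffices to show that $G/N\cong\bigoplus_{p\in R} A_p$. We use §2.1 for the pair $B\le G$, with $S=X$.

For $y\in Y_p$, choose a representative $h$ with $\operatorname{sing}(h)\subseteq\{p\}$, and put $\theta(y)=\bar h$. This is well defined: for any other choice $h'$, the element $h'h^{-1}$ is regular everywhere and so lies in $B$. If $f$ agrees with $b\in B$ near $p$, then $f\cdot y=[hb^{-1}]_{bp}$. So $\theta(f\cdot y)=\theta(y)$ whenever $f$ is regular at $p$.

Let $p_1,\dots,p_k$ be distinct points, *in any order*, that include all singular points of $g$. We claim that

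$$\bar g=\theta([g]_{p_k})\cdots\theta([g]_{p_1}). \tag{3}$$

For $k=0$ this is (E2). Otherwise let $h$ be a localization of $g$ at $p_1$. Then $\operatorname{sing}(gh^{-1})\subseteq\{hp_2,\dots,hp_k\}$. For $i\ge2$, the class $[gh^{-1}]_{hp_i}=h\cdot[g]_{p_i}$ has the same $\theta$-value as $[g]_{p_i}$. Applying induction to $gh^{-1}$ gives (3).

Now let $y\in Y_p$ and $z\in Y_q$. We show that $\theta(y)$ and $\theta(z)$ commute. Since $B$ has no global fixed point, we may translate $z$ by $B$ and assume $q\ne p$. We have $(g^{-1}o)_x=[g]_x$, so Lemma 1 provides $g$ with $[g]_p=y$, $[g]_q=z$ and $\operatorname{sing}(g)\subseteq\{p,q\}$. Applying (3) in both orders gives $\theta(y)\theta(z)=\bar g=\theta(z)\theta(y)$. The values of $\theta$ generate $G/N$ by (3), so $G/N$ is abelian.

The map $g\mapsto\theta([g]_p)$ is a homomorphism on $G_p$, because a product of elements that fix $p$ and are regular elsewhere again has these properties. It depends only on germs and kills $B_p$. These maps therefore induce a homomorphism $\tau\colon\bigoplus_{p\in R}A_p\to G/N$.

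To invert $\tau$, let $r(x)\in R$ represent the orbit of $x$. Choose $b_x\in B$ taking $r(x)$ to $x$, with $b_p=1$ for $p\in R$. The element $g_x=b_{gx}^{-1}gb_x$ fixes $r(x)$. Put

$$\sigma(g)=\sum_{x\in X}\bigl(\text{class of }g_x\text{ in }A_{r(x)}\bigr).$$

Only singular points of $g$ contribute, and $(fg)_x=f_{gx}g_x$. So $\sigma$ is a homomorphism that kills $B$, and it factors through $G/N$. Since $\theta([g_x]_{r(x)})=\theta([g]_x)$, formula (3) gives $\tau\sigma(g)=\bar g$. If $h$ fixes $p\in R$ and is regular elsewhere, then $\sigma(h)$ is the class of $h$ in $A_p$. Hence $\sigma\tau$ is also the identity.

(b) Let $L$ be a subgroup normalized by $G'$, and let $1\ne\ell\in L$. The support hypothesis rules out isolated points, so the nonempty open set of points moved by $\ell$ is infinite. It therefore contains a point at which $\ell$ is regular. Choose an open neighbourhood $U$ of this point such that $\ell U\cap U=\varnothing$ and $\ell$ agrees on $U$ with some $b\in B$.

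Take a nontrivial $c\in B$ supported in $U$. Then

$$d=\ell c\ell^{-1}c^{-1}=bcb^{-1}c^{-1}$$

agrees with $c^{-1}$ on $U$, so it is a nontrivial element of $B'$. Simplicity gives $B=B'\le G'$. Thus $B$ normalizes $L$, and $d\in L\cap B$. Using simplicity again, $B\le L$.

Every $G$-conjugate of $L$ is also nontrivial and normalized by $G'$, so it contains $B$ as well. Therefore $N\le L$. Since $G/N$ is abelian, $G'\le L$. ∎
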